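\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\allowdisplaybreaks

\title[Hele-Shaw flow with vanishing surface tension]{Hele-Shaw flow with vanishing surface tension: stability of the patches for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

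\begin{document}

\begin{abstract}
We study the one-phase Hele-Shaw flow with a source and a drift, in the stable regime, as the surface tension $\sigma$ tends to zero. Earlier work justifies this limit for regular interfaces and short times. We prove it on every finite time interval, in every dimension and for every bounded initial set of finite perimeter, regardless of singularities and topological changes. All classical solutions and all limits of minimizing movements converge to the weak solution without surface tension, at the rate $\sigma^{1/2}$ in $H^{-1}$ and $\sigma^{1/3}$ in $L^1$. Both rates are sharp. The velocity fields converge strongly in $L^2$.

\medskip

\noindent\textbf{MSC2020}: 35R35 (primary), 76D27, 35B25, 49Q22.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider a fluid that occupies a moving region $\Omega(t)$ and obeys Darcy's law:
\begin{equation}\label{eq:HS}
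\begin{cases}
u=b-\nabla p,\qquad \dv u=f &\text{in }\Omega(t),\\
p=\sigma\kappa,\qquad V=u\cdot\nu &\text{on }\partial\Omega(t).
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure, $b$ a given drift and $f$ a given source. We write $\nu$ for the outer normal, $V$ for the normal velocity and $\kappa=\dv\nu$ for the mean curvature. The constant $\sigma\ge0$ is the surface tension. We work in the stable regime
\begin{equation}\label{eq:stable}
F:=f-\dv b\ge0 ,
\end{equation}
in which the pressure without surface tension is nonnegative. This covers injection into a Hele-Shaw cell, a tumor with prescribed growth rate, and the one-phase Muskat problem (see Remark~\ref{rem:examples}).

\medskip

For $\sigma=0$ the interface can collide with itself and enclose holes, but there is a global weak theory \cite{EJ,Gus,MRS10,MRS14,PQV}. The \emph{patch} $\rho=\chi_{\Omega(t)}$ is the unique solution of
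\begin{equation}\label{eq:limit}
\partial_t\rho+\dv(\rho b)-\Delta p=f\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0 .
\end{equation}
For $\sigma>0$ the problem is of third order and has no comparison principle. Classical solutions exist for short times \cite{ES,Pro}, and for all times in special regimes \cite{CP,CCS,DK}. For general data, global solutions are obtained from Otto's minimizing movement scheme \cite{Otto}, whose convergence was proved by Chambolle and Laux \cite{CL}. We call its limits \emph{flat flows}.

\medskip

The model \eqref{eq:limit} is meant to describe a fluid with small surface tension, and one would like to know that it does. The question is delicate: in the unstable regime, asymptotics and numerics indicate that an arbitrarily small $\sigma$ can have an effect of order one \cite{ST}. In the stable regime the limit $\sigma\to0$ was justified for smooth interfaces by Ambrose \cite{Amb} and by Liu and Ambrose \cite{LA}. The strongest result that we know is due to Flynn and Nguyen \cite{FN}. For the one- and two-phase Muskat problems, with a graph of subcritical Sobolev regularity as initial interface, they prove convergence at the rate $\sqrt\sigma$, and at the rate $\sigma$ if the curvature is square integrable. These results rest on Sobolev bounds for the interface that are uniform in $\sigma$. They hold on a short time interval, and the method cannot pass a singularity.

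\medskip

In this paper we settle the question for the one-phase problem in the large. We show that the limit holds on any time interval and for any bounded initial set of finite perimeter, with an error that depends on the initial set only through its perimeter and its size (Theorem~\ref{thm:patches}). No regularity is assumed on either flow. To our knowledge this is the first justification of the limit beyond singularities. Our norms are weaker than those of \cite{FN}, and we do not improve on that paper in its smooth regime.

\medskip

Several questions remain open. We do not treat two fluids, and we prove neither the convergence of the perimeters nor the Hausdorff convergence of the boundaries. Theorem~\ref{thm:velocity} controls thin fingers of air inside the limit patch, but not thin fingers of fluid outside it.

\medskip

Our strategy comes from the work of Kim and Lelmi \cite{KL} on a different singular limit, that of vanishing nutrient diffusion in a tumor model. There, uniform $BV$ bounds for a projection scheme give the convergence of the patches. A variational characterization of the pressure among nonnegative functions supported in the patch (see also \cite{KMW}) then gives strong convergence of the pressure, and this carries geometric information that $L^1$ convergence misses. The pressure in \eqref{eq:HS} has no sign and does not vanish on the boundary, so we apply this idea to another function, the pressure $q_\sigma$ that the set $\Omega_\sigma(t)$ would have without surface tension. The main new step is Proposition~\ref{prop:defect}, which says that the true velocity is within $C\sqrt\sigma$ of $b-\nabla q_\sigma$ in $L^2$. To prove it we compare each minimizing movement with the Wasserstein projection onto $\{\rho\le1\}$. The projection does not increase the total variation \cite{DMSV}, and moving away from it has a quadratic cost, which can only be paid for with perimeter. The counterpart of this fact for smooth periodic graphs under gravity is the decay of the surface area, proved uniformly in $\sigma$ by Alazard and Bresch \cite{AB}.

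\medskip

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:prelim} we define weak solutions of \eqref{eq:limit} and list the tools we need. Section~\ref{sec:scheme} describes the scheme and its properties. All proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

\textbf{Notation}. Let $d\ge2$ and $1\le n\le d$. We work on $X:=\T^{d-n}\times\R^n$, with points $x=(x',x'')$. The main cases are $\R^d$ and $\T^{d-1}\times\R$. We identify functions on $X$ with functions on $\R^d$ that are periodic in $x'$, and set
\[
K_L:=\{x\in X:\ |x''|\le L\},\qquad Q_T:=X\times(0,T).
\]
We write $P(E)$ for the perimeter of $E$, $E^{(1)}$ for its set of points of density one, and $\TV(g)$ for the total variation of $g$. The space $H^{-1}$ is the dual of $H^1=H^1(X)$, and $\capa$ is the capacity associated with $\|\cdot\|_{H^1}^2$. Functions in $H^1$ are represented by their Lebesgue values. For $0\le\rho\le1$ we use, as in \cite{KL}, the cone
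\[
H_\rho:=\{\xi\in H^1:\ \xi\ge0,\ \xi(1-\rho)=0\text{ a.e.}\}.
\]

\medskip

Throughout, $f=f(x)$ and $b=b(x)$ are smooth, are bounded together with their derivatives, and satisfy \eqref{eq:stable}. We fix $T>0$ and an initial set of positive measure with
\begin{equation}\label{eq:data}
\Omega_0\subset K_{L_0},\qquad P(\Omega_0)\le P_0 .
\end{equation}
Unless we say otherwise, $C$ depends only on $X,f,b,T,L_0,P_0$.

By a \emph{solution with surface tension $\sigma$} we mean a pair $(\Omega_\sigma,u_\sigma)$ on $[0,T]$, starting from $\Omega_0$, of one of two kinds:
\begin{itemize}
\item a classical solution, that is, a smooth family of bounded smooth open sets that satisfies \eqref{eq:HS};
\item a flat flow in the sense of Definition~\ref{def:flat}.
\end{itemize}
Flat flows exist for every $T$ by Theorem~\ref{thm:scheme}. We do not need them to be unique. We write $\rho_\sigma(t):=\chi_{\Omega_\sigma(t)}$. We denote by $(\rho,p)$ the weak solution of \eqref{eq:limit} with $\rho(0)=\chi_{\Omega_0}$. It exists, is unique and has the form $\rho(t)=\chi_{\Omega(t)}$, see Remark~\ref{rem:limit}.

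\begin{theorem}[Convergence of the patches]\label{thm:patches}
Let $0<\sigma\le1$. Every solution with surface tension $\sigma$ satisfies, for all $t\in[0,T]$,
\[
\|\rho_\sigma(t)-\rho(t)\|_{H^{-1}}\le C\sigma^{1/2},\qquad |\Omega_\sigma(t)\,\triangle\,\Omega(t)|\le C\sigma^{1/3}.
\]
\end{theorem}

\begin{theorem}[Strong convergence of the velocity]\label{thm:velocity}
For any family of solutions with surface tension $\sigma\to0$,
\[
\rho_\sigma u_\sigma\to\rho\,(b-\nabla p)\quad\text{strongly in }L^2(Q_T).
\]
Moreover, there are functions $e_\sigma\to0$ in $L^1(0,T)$ such that, for a.e.\ $t$ and all $\lambda>0$,
\begin{equation}\label{eq:cap}
\capa\big(\{p(t)\ge\lambda\}\setminus\Omega_\sigma(t)^{(1)}\big)\le\lambda^{-2}e_\sigma(t).
\end{equation}
\end{theorem}

Estimate \eqref{eq:cap} detects slits of arbitrarily small volume. In the plane, for instance, the capacity of a curve is bounded below in terms of its diameter. A finger of air of fixed diameter, however thin, can therefore lie in $\{p\ge\lambda\}$ only for a set of times whose measure tends to zero.

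The exponents in Theorem~\ref{thm:patches} cannot be improved in the class \eqref{eq:data}.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $X=\R^d$, $f=0$ and $b=0$. There are $T,L_0,P_0,c>0$ such that, for every $\sigma\in(0,1]$, some smooth set $\Omega_0$ satisfying \eqref{eq:data} has a classical solution on $[0,T]$ with
\[
\|\rho_\sigma(T)-\rho(T)\|_{H^{-1}}\ge c\,\sigma^{1/2},\qquad |\Omega_\sigma(T)\,\triangle\,\Omega(T)|\ge c\,\sigma^{1/3}.
\]
\end{proposition}

\begin{remark}\label{rem:examples}
The setting includes the following problems.
\begin{enumerate}
\item With $X=\R^d$, $b=0$ and $f\ge0$ we obtain injection or tumor growth. As long as the fluid contains $\overline{B_\delta}$, a point source at the origin moves the interface exactly as a radial source of the same mass supported in $B_\delta$.
\item Consider the periodic one-phase Muskat problem for a layer above the impermeable bottom $\{x_d=0\}$, whose free surface stays above the height $\delta>0$. Reflect it evenly. Choose $\Phi(x_d)$ smooth, even and convex, with $\Phi=|x_d|$ for $|x_d|\ge\delta$. After adding $|x_d|-\Phi$ to the pressure we obtain \eqref{eq:HS} on $\T^{d-1}\times\R$, with $f=0$, $b=-\nabla\Phi$ and $F=\Phi''\ge0$. The surface need not be a graph.
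\end{enumerate}
Condition \eqref{eq:stable} cannot be dropped. If $X=\R^d$, $b=0$, $f=-1$ and $\Omega_0$ is a ball, then \eqref{eq:HS} is solved by the same shrinking ball for all $\sigma$, whereas \eqref{eq:limit} is solved by $e^{-t}\chi_{\Omega_0}$.
\end{remark}

Both theorems rest on the following estimate.

\begin{proposition}[The capillary part of the velocity]\label{prop:defect}
Let $0\le\sigma\le1$. Every solution with surface tension $\sigma$ satisfies $\rho_\sigma\in C([0,T];L^1)$,
\begin{equation}\label{eq:continuity}
\partial_t\rho_\sigma+\dv(\rho_\sigma u_\sigma)=f\rho_\sigma,\qquad \sup_{t\le T}\big(|\Omega_\sigma(t)|+P(\Omega_\sigma(t))\big)\le C .
\end{equation}
Moreover, there is $q_\sigma\in L^2(0,T;H^1)$, with $q_\sigma(t)\in H_{\rho_\sigma(t)}$ for a.e.\ $t$, such that
\begin{equation}\label{eq:defect}
\rho_\sigma(u_\sigma-b)=-\nabla q_\sigma+R_\sigma,\qquad \|R_\sigma\|_{L^2(Q_T)}\le C\sqrt\sigma .
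\end{equation}
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak and approximate solutions}

\begin{definition}\label{def:weak}
Let $\rho\in C([0,T];L^1(X))$, $q\in L^2(0,T;H^1)$ and $R\in L^2(Q_T;\R^d)$. We call $(\rho,q,R)$ an \emph{approximate solution} of \eqref{eq:limit} if
\begin{enumerate}[(i)]
\item $0\le\rho\le1$, and $q(t)\in H_{\rho(t)}$ for a.e.\ $t$;
\item $\partial_t\rho+\dv(\rho b-\nabla q+R)=f\rho$ in the sense of distributions in $Q_T$.
\end{enumerate}
If $R=0$ we call $(\rho,q)$ a \emph{weak solution}.
\end{definition}

By (ii), $\rho\in H^1(0,T;H^{-1})$. Proposition~\ref{prop:defect} says that $(\rho_\sigma,q_\sigma,R_\sigma)$ is an approximate solution. We will use two properties of such triples. The first is an $H^{-1}$ estimate of a familiar type, see for instance \cite{DDP}. Its proof uses a modified norm, because the two masses may differ and only one support is known to be bounded.

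\begin{proposition}\label{prop:stability}
Let $(\rho,p)$ be a weak solution supported in $K_L$ for all $t\le T$. Let $(\tilde\rho,q,R)$ be an approximate solution with $\tilde\rho(0)=\rho(0)$. Assume that both densities have mass at most $M$ at all times. Then
\[
\sup_{t\le T}\|\tilde\rho(t)-\rho(t)\|_{H^{-1}}\le C(X,f,b,T,L,M)\,\|R\|_{L^2(Q_T)} .
\]
\end{proposition}

The second is a version, with an error term, of the variational characterization of the pressure in \cite{KL}.

\begin{lemma}\label{lem:variational}
Let $(\rho,q,R)$ be an approximate solution. For a.e.\ $t$,
\begin{equation}\label{eq:variational}
\int_X\nabla q(t)\cdot\nabla\xi\,dx=\int_XF\xi\,dx+\int_XR(t)\cdot\nabla\xi\,dx\qquad\text{for all }\xi\in H_{\rho(t)} .
\end{equation}
\end{lemma}

\subsection{Standard tools}
Since $n\ge1$, sets $E\subset X$ with $|E|\le M$ satisfy the isoperimetric inequality $P(E)\ge c(M)|E|^{(d-1)/d}$. By the coarea formula,
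\begin{equation}\label{eq:poincare}
\|\xi\|_{H^1}\le C(M)\|\nabla\xi\|_{L^2}\qquad\text{if }\xi\in H^1\text{ and }|\{\xi\ne0\}|\le M .
\end{equation}

Set $\|g\|_*:=\sup\{\int g\zeta:\ \|\zeta\|_{W^{1,\infty}}\le1\}$, and let $g_\ell$ be a mollification of $g$ at scale $\ell\in(0,1]$. Then $\|g-g_\ell\|_{L^1}\le\ell\TV(g)$, $\|g_\ell\|_{L^1}\le C\ell^{-1}\|g\|_*$ and $\|g_\ell\|_{L^2}\le C\ell^{-1}\|g\|_{H^{-1}}$. Therefore
\begin{align}
\|g\|_{L^1}&\le\ell\TV(g)+C\ell^{-1}\|g\|_*,\label{eq:interp1}\\
\|g\|_{L^1}&\le4\ell\TV(g)+C\ell^{-2}\|g\|_{H^{-1}}^2\qquad\text{if $g$ takes values in }\{-1,0,1\}.\label{eq:interp2}
\end{align}
For \eqref{eq:interp2} we used $\|g\|_{L^1}=\|g\|_{L^2}^2\le2\|g-g_\ell\|_{L^2}^2+2\|g_\ell\|_{L^2}^2$ and $|g-g_\ell|\le2$.

If $\xi\in H^1$, then every point outside a set of zero capacity is a Lebesgue point of $\xi$, and
\begin{equation}\label{eq:capineq}
\capa\{|\xi|\ge\lambda\}\le\lambda^{-2}\|\xi\|_{H^1}^2 ,
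\end{equation}
see \cite[Chapter 6]{AH}.

Finally, let $\mu,\rho$ be compactly supported densities on $X$ of equal mass, and let $W_2$ be the quadratic Wasserstein distance. By \cite{McC,CMS} there is a unique optimal map $y\mapsto y+z(y)$ from $\mu$ to $\rho$, and $W_2^2(\rho,\mu)=\int|z|^2\mu$. We call $z$ the \emph{optimal displacement}. One has $y+z(y)=\nabla\phi(y)$, where $\phi$ is convex on $\R^d$ and $\phi-|y|^2/2$ is periodic in $y'$. With $D^2\phi$ the Alexandrov Hessian,
\begin{equation}\label{eq:jacobian}
\mu=\rho(\nabla\phi)\det D^2\phi\qquad\mu\text{-a.e.}
\end{equation}

\section{Construction of weak solutions}\label{sec:scheme}

Fix a time step $\tau\in(0,1]$ and let $\Psi_s$ be the flow of $b$. For a bounded set $E$, let $\mu[E]$ be the solution at time $\tau$ of $\partial_t\mu+\dv(\mu b)=f\mu$ with initial value $\chi_E$. Explicitly,
\begin{equation}\label{eq:mu}
\mu[E]=a\,\chi_{\Psi_\tau(E)},\qquad a:=\exp\int_0^\tau F\circ\Psi_{-s}\,ds,
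\end{equation}
and for continuous $\zeta$,
\begin{equation}\label{eq:mutest}
\int_X\zeta\,\mu[E]\,dx=\int_E\zeta(\Psi_\tau x)\exp\Big(\int_0^\tau f(\Psi_sx)\,ds\Big)dx .
\end{equation}
By \eqref{eq:stable} we have $1\le a\le1+C\tau$. Also $|\nabla a|\le C\tau$.

\medskip

\noindent\textbf{The scheme.} Let $E_0:=\Omega_0$. Given $E_k$, set $\mu_k:=\mu[E_k]$ and choose
\begin{equation}\label{eq:scheme}
E_{k+1}\in\operatorname{argmin}\Big\{\sigma P(E)+\frac1{2\tau}W_2^2(\chi_E,\mu_k):\ |E|=\int_X\mu_k\,dx\Big\}.
\end{equation}
Let $z_k$ be the optimal displacement from $\mu_k$ to $\chi_{E_{k+1}}$. For $t\in[k\tau,(k+1)\tau)$ we set
\[
E^\tau(t):=E_k,\qquad J^\tau(t):=\tau^{-1}\mu_kz_k .
\]
For $f=0$ and $b=0$ this is the scheme of \cite{Otto,CL}. For $\sigma=0$ we take $\chi_{E_{k+1}}$ to be the projection of $\mu_k$ given by the next lemma, as in \cite{MRS14,KL}.

The facts in this lemma are known in Euclidean domains. The pressure goes back to \cite{MRS10}, the structure of the projection and the $BV$ bound to \cite{DMSV}, and the convexity along generalized geodesics to \cite{AGS}. We include a proof that works on $X$. It uses the duality argument of \cite{Gan} and the $L^1$ contraction argument of \cite{JKT}.

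\begin{lemma}\label{lem:proj}
Let $\mu\in L^\infty(X)$ be nonnegative and compactly supported. Among compactly supported densities $0\le\rho\le1$ with the mass of $\mu$, the function $W_2(\rho,\mu)$ has a unique minimizer $\Pi\mu$. Let $\bar z$ be the optimal displacement from $\mu$ to $\Pi\mu$.
\begin{enumerate}[(i)]
\item There is a Lipschitz function $q\in H_{\Pi\mu}$ with $\bar z(y)=-\tau\nabla q(y+\bar z(y))$ for $\mu$-a.e.\ $y$. Moreover $\int|\bar z|^2\mu=\tau^2\int|\nabla q|^2$.
\item If $\mu$ takes no values in $(0,1)$, then $\Pi\mu$ is a characteristic function.
\item If $\rho$ is any competitor and $z$ is the optimal displacement from $\mu$ to $\rho$, then
\[
W_2^2(\rho,\mu)\ge W_2^2(\Pi\mu,\mu)+\int_X|z-\bar z|^2\mu\,dy .
\]
\item $\TV(\Pi\mu)\le\TV(\mu)$. If $\mu\le\lambda\chi_{K_L}$ with $\lambda\ge1$, then $\Pi\mu$ is supported in $K_{\lambda^{1/n}L}$.
\end{enumerate}
\end{lemma}

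\begin{lemma}\label{lem:bounded}
Let $\sigma>0$ and let $E_k$ be a bounded set of finite perimeter. Then \eqref{eq:scheme} has a minimizer, and every minimizer is bounded up to a null set.
\end{lemma}

\begin{definition}\label{def:flat}
A pair $(\Omega_\sigma,u_\sigma)$ is a \emph{flat flow} if, for some sequence $\tau\to0$ and some choice of minimizers,
\[
\sup_{t\le T}|E^\tau(t)\,\triangle\,\Omega_\sigma(t)|\to0,\qquad J^\tau\rightharpoonup\chi_{\Omega_\sigma}(u_\sigma-b)\quad\text{weakly in }L^2(Q_T).
\]
\end{definition}

\begin{theorem}\label{thm:scheme}
Let $0\le\sigma\le1$. For any choice of minimizers, every sequence $\tau\to0$ has a subsequence that converges to a flat flow. Every flat flow satisfies the conclusions of Proposition~\ref{prop:defect}. If $\sigma=0$, the flow stays in $K_C$.
\end{theorem}

\begin{remark}\label{rem:limit}
For $\sigma=0$, Theorem~\ref{thm:scheme} gives a weak solution of \eqref{eq:limit} that is a patch, with $\Omega(t)\subset K_C$ and $P(\Omega(t))\le C$. By Proposition~\ref{prop:stability}, any weak solution with the same initial value has the same density. It then has the same pressure, since a harmonic function in $H^1(X)$ vanishes.

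For $\sigma>0$, inner variations in \eqref{eq:scheme} give, for smooth divergence-free fields $\xi$,
\[
\frac1\tau\int_Xz_k\cdot\xi(y+z_k)\,\mu_k\,dy=-\sigma\int_{\partial^*E_{k+1}}(\dv\xi-\nu\cdot D\xi\,\nu)\,d\mathcal H^{d-1}.
\]
This is the discrete form of Darcy's law with $p=\sigma\kappa$. In \cite{CL} it leads to the varifold formulation of \eqref{eq:HS}. We will not use it.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $M:=\int\mu$.

Step 1. Construction of $q$. Choose $r$ such that balls of radius $r$ in $X$ have volume larger than $M$. Choose a set $K=K_L$ that contains the $(r+1)$-neighborhood of $\supp\mu$. For continuous $q\ge0$ on $K$ define
\[
q^c(y):=\min_{z\in\R^d,\ y+z\in K}\Big(q(y+z)+\frac{|z|^2}{2\tau}\Big),\qquad \mathcal D(q):=\int_Xq^c\mu-\int_Kq .
\]
The function $\hat q(x):=\big(\max_{y\in\supp\mu}[q^c(y)-\dist(x,y)^2/2\tau]\big)_+$ satisfies $\hat q\le q$, and $\hat q^c\ge q^c$ on $\supp\mu$. Thus $\mathcal D(\hat q)\ge\mathcal D(q)$. Subtracting $\min\hat q$ does not decrease $\mathcal D$ either, because $|K|>M$. The Lipschitz constant of $\hat q$ is bounded independently of $q$, so $\mathcal D$ has a Lipschitz maximizer $q$ by the Arzel\`a--Ascoli theorem.

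The function $q^c$ is semiconcave. At each point of differentiability the minimizing $z$ is unique and equals $\bar z(y):=-\tau\nabla q^c(y)$. Let $S(y):=y+\bar z(y)$ and $\bar\rho:=S_\#\mu$. By uniqueness of the minimizer and dominated convergence, the derivative of $\mathcal D$ at $q$ in a continuous direction $\zeta$ is $\int\zeta\,d\bar\rho-\int_K\zeta$. The directions $\zeta\ge0$ and $\zeta=\pm q$ are admissible, and they give
\[
\bar\rho\le1,\qquad q(1-\bar\rho)=0\quad\text{a.e.\ in }K.
\]

Let $y\in\supp\mu$. If $x\in K$ is closer to $y$ than $S(y)$ is, then $q(x)>q(S(y))\ge0$. Since $|\{q>0\}|\le M$, the ball $B_r(y)$ contains a zero of $q$. Hence $|\bar z(y)|\le r$ and $q^c(y)\le r^2/2\tau$. It follows that $\bar\rho$, and thus $q$, vanishes outside the closed $r$-neighborhood of $\supp\mu$. We extend $q$ by zero and drop the constraint $y+z\in K$. This changes neither $q^c$ nor $S$ on $\supp\mu$.

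Step 2. Minimality, (i) and (ii). For any competitor $\rho$,
\begin{equation}\label{eq:dual}
\frac1{2\tau}W_2^2(\rho,\mu)\ge\int q^c\mu-\int q\rho\ge\int q^c\mu-\int q\bar\rho=\frac1{2\tau}\int|\bar z|^2\mu .
\end{equation}
So $\bar\rho$ is a minimizer and $\bar z$ is the optimal displacement. Since $\bar\rho$ is absolutely continuous, $q$ is differentiable at $S(y)$ for $\mu$-a.e.\ $y$, and the first order condition reads $\bar z(y)=-\tau\nabla q(S(y))$. As $\bar\rho\nabla q=\nabla q$ a.e., (i) follows.

If $q(y)=0$ then $S(y)=y$. Conversely, for $\mu$-a.e.\ $y$ with $q(S(y))=0$ we have $\nabla q(S(y))=0$, and again $S(y)=y$. Therefore
\begin{equation}\label{eq:structure}
\bar\rho=1\ \text{ a.e.\ on }\{q>0\},\qquad \bar\rho=\mu\ \text{ a.e.\ on }\{q=0\}.
\end{equation}
Together with $\bar\rho\le1$, this gives (ii).

Step 3. Proof of (iii) and of uniqueness. Write $y+\bar z=\nabla\phi_0$ and $y+z=\nabla\phi_1$, and let $\phi_\theta:=(1-\theta)\phi_0+\theta\phi_1$ for $\theta\in(0,1)$. By \eqref{eq:jacobian} and the concavity of $\det^{1/d}$, we have $\det D^2\phi_\theta\ge\mu$ at $\mu$-a.e.\ point. The gradient of a convex function is injective on the set where its Hessian is positive definite. Since $\nabla\phi_\theta$ commutes with translations by periods, the induced map into $X$ is injective on this set too. The area formula then gives $(\nabla\phi_\theta)_\#\mu\le1$. By minimality,
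\[
\int|\bar z|^2\mu\le\int|\bar z+\theta(z-\bar z)|^2\mu .
\]
Letting $\theta\to0$ we find $\int\bar z\cdot(z-\bar z)\mu\ge0$, which is (iii). In particular the minimizer is unique.

Step 4. We claim that for any two densities $\mu_1,\mu_2$,
\begin{equation}\label{eq:contraction}
\int(\Pi\mu_1-\Pi\mu_2)_+\le\int(\mu_1-\mu_2)_+ .
\end{equation}
Let $q_i,S_i$ be as above, and set $U:=\{q_1>q_2\}$ and $N:=\{q_1=q_2=0\}$. Adding the inequalities that express the minimality of $S_1(y)$ and of $S_2(y)$, we get $(q_1-q_2)(S_1y)\le(q_1-q_2)(S_2y)$. Thus $S_1^{-1}U\subset S_2^{-1}U$ up to a null set. On $U$ we have $\Pi\mu_1=1\ge\Pi\mu_2$, so
\[
\int_U(\Pi\mu_1-\Pi\mu_2)_+=\int_{S_1^{-1}U}\mu_1-\int_{S_2^{-1}U}\mu_2\le\int_{S_1^{-1}U}(\mu_1-\mu_2)_+ .
\]
The set $S_1^{-1}U$ is disjoint from $N$, because $S_1$ is the identity on $N$. On $N$ we have $\Pi\mu_i=\mu_i$ by \eqref{eq:structure}. Outside $U\cup N$ we have $q_2>0$, hence $\Pi\mu_2=1\ge\Pi\mu_1$. This proves \eqref{eq:contraction}.

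Step 5. Proof of (iv). The projection commutes with translations. By \eqref{eq:contraction}, for every unit vector $e$ and $h>0$,
\[
\|\Pi\mu(\cdot+he)-\Pi\mu\|_{L^1}\le\|\mu(\cdot+he)-\mu\|_{L^1}.
\]
We divide by $h$, let $h\to0$ and average over $e$ to get $\TV(\Pi\mu)\le\TV(\mu)$. Next, let $L':=\lambda^{1/n}L$. The computation \eqref{eq:dual}, with
\[
q(x)=\frac{1-\lambda^{-1/n}}{2\tau}\big(L'^2-|x''|^2\big)_+,\qquad S(y)=(y',\lambda^{1/n}y''),
\]
shows that $\Pi(\lambda\chi_{K_L})=\chi_{K_{L'}}$. The bound on the support now follows from \eqref{eq:contraction}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
By Lemma~\ref{lem:proj}, $\Pi\mu_k$ is a competitor with finite energy. A minimizing sequence has bounded perimeters and second moments, so it is precompact in $L^1$. Both terms of the energy are lower semicontinuous, and hence a minimizer $E$ exists.

Boundedness follows from the usual truncation argument. In this proof constants may depend on $E,\mu_k,\sigma,\tau$, but not on $r$. Let $M:=|E|$ and $m(r):=|E\setminus K_r|$, and take $r$ so large that $m\le M/2$. Set $\lambda:=M/(M-m)$, $\Lambda(x):=(x_1,\dots,x_{d-1},\lambda x_d)$ and $E':=\Lambda(E\cap K_r)$. Then $|E'|=M$ and $P(E')\le\lambda P(E\cap K_r)$.

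Restrict an optimal plan between $\chi_E$ and $\mu_k$ to $K_r\times X$ and apply $\Lambda$ to its first variable. This couples $\lambda^{-1}\chi_{E'}$ with a part of $\mu_k$, at a cost of at most $W_2^2(\chi_E,\mu_k)+Cm$. What remains is $(m/M)\chi_{E'}$ and a part of $\mu_k$ of mass $m$, and any coupling of these costs at most $Cm$. Minimality gives $P(E)\le\lambda P(E\cap K_r)+Cm$, and so $P(E)\le P(E\cap K_r)+Cm$.

For a.e.\ $r$ we have $P(E\cap K_r)+P(E\setminus K_r)\le P(E)+2|m'(r)|$. Therefore
\[
c\,m^{(d-1)/d}\le P(E\setminus K_r)\le2|m'|+Cm .
\]
For large $r$ the last term can be absorbed. Then $(m^{1/d})'\le-c'<0$ as long as $m>0$, so $m$ vanishes for some finite $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
All indices satisfy $k\le T/\tau+1$. By \eqref{eq:mu} and Lemma~\ref{lem:proj}(ii), $\Pi\mu_k=\chi_{G_k}$ for a bounded set $G_k$. Let $\bar z_k$ and $q_k$ be the corresponding displacement and pressure, and set
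\[
\delta_k^2:=\int_X|z_k-\bar z_k|^2\mu_k\,dy .
\]
By \eqref{eq:mutest}, $|E_{k+1}|=|G_k|\le e^{C\tau}|E_k|$, so all these volumes are bounded by $C$.

Step 1. We claim that
\begin{equation}\label{eq:key}
P(E_k)+P(G_k)+\TV(\mu_k)\le C,\qquad \sum_k\frac{\delta_k^2}{\tau}\le C\sigma .
\end{equation}
We use $G_k$ as a competitor in \eqref{eq:scheme} and apply Lemma~\ref{lem:proj}(iii) with $\rho=\chi_{E_{k+1}}$. The terms $W_2^2(\chi_{G_k},\mu_k)$ cancel, and we are left with
\begin{equation}\label{eq:onestep}
\sigma P(E_{k+1})+\frac{\delta_k^2}{2\tau}\le\sigma P(G_k).
\end{equation}
In particular $P(E_{k+1})\le P(G_k)$. This also holds for $\sigma=0$, when $E_{k+1}=G_k$. By Lemma~\ref{lem:proj}(iv) and \eqref{eq:mu},
\[
P(G_k)\le\TV(\mu_k)\le\|a\|_{L^\infty}P(\Psi_\tau E_k)+\|\nabla a\|_{L^\infty}|\Psi_\tau E_k|\le(1+C\tau)P(E_k)+C\tau .
\]
Iterating, we obtain the first bound in \eqref{eq:key}. Then \eqref{eq:onestep} gives
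\[
\frac{\delta_k^2}{2\tau}\le\sigma\big(P(E_k)-P(E_{k+1})+C\tau\big),
\]
and the second bound follows by summation.

Step 2. Let $m_k^2:=\int_{E_k}(1+|x''|^2)\,dx$. We claim that
\begin{equation}\label{eq:bounds}
m_k\le C,\qquad \|\bar z_k\|_{L^2(\mu_k)}\le C\tau,\qquad \|q_k\|_{H^1}\le C,\qquad \sum_k\|z_k\|_{L^2(\mu_k)}^2\le C\tau .
\end{equation}
By \eqref{eq:mutest}, $\int(1+|x''|^2)\mu_k\le(1+C\tau)m_k^2$. Dilating the variable $x_d$ by the factor $\|a\|_{L^\infty}\le1+C\tau$ pushes $\mu_k$ to a density bounded by one. Hence $\|\bar z_k\|_{L^2(\mu_k)}\le C\tau m_k$, and the triangle inequality in $L^2(\mu_k)$ gives
\[
m_{k+1}\le(1+C\tau)m_k+\delta_k .
\]
By \eqref{eq:key} and the Cauchy--Schwarz inequality, $\sum_k\delta_k\le C$. This proves the first two bounds. The third follows from Lemma~\ref{lem:proj}(i) and \eqref{eq:poincare}. The fourth follows from $\|z_k\|_{L^2(\mu_k)}\le C\tau+\delta_k$.

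Step 3. Compactness. From \eqref{eq:mutest} and \eqref{eq:bounds},
\[
\|\mu_k-\chi_{E_k}\|_*+\|\chi_{G_k}-\mu_k\|_*\le C\tau,\qquad \|\chi_{E_{k+1}}-\mu_k\|_*\le C\|z_k\|_{L^2(\mu_k)} .
\]
Summing, $\|\chi_{E_l}-\chi_{E_k}\|_*\le C((l-k)\tau)^{1/2}$ for $l>k$. By \eqref{eq:interp1} and \eqref{eq:key},
\begin{equation}\label{eq:equi}
|E_l\triangle E_k|\le C((l-k)\tau)^{1/4},\qquad \|\mu_k-\chi_{E_k}\|_{L^1}+|G_k\triangle E_k|\le C\tau^{1/2}.
\end{equation}
The bounds on $P(E_k)$ and $m_k$ keep $\chi_{E_k}$ in a fixed compact subset of $L^1(X)$. By the Arzel\`a--Ascoli argument, a subsequence of $\chi_{E^\tau(t)}$ converges in $L^1$, uniformly in $t$, to some $\rho_\sigma(t)=\chi_{\Omega_\sigma(t)}$. The limit is continuous in $t$ and inherits the bounds on volume and perimeter. By \eqref{eq:equi}, the piecewise constant interpolations of $\mu_k$ and $\chi_{G_k}$ have the same limit.

For $t\in[k\tau,(k+1)\tau)$ define $q^\tau(t):=q_k$ and $R^\tau(t):=\tau^{-1}\mu_k(z_k-\bar z_k)$. Since $\mu_k\le C$, the estimates \eqref{eq:key} and \eqref{eq:bounds} give
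\[
\|J^\tau\|_{L^2(Q_T)}\le C,\qquad \|q^\tau\|_{L^2(0,T;H^1)}\le C,\qquad \|R^\tau\|_{L^2(Q_T)}\le C\sqrt\sigma .
\]
Along a further subsequence these converge weakly to $J$, $q_\sigma$ and $R_\sigma$, which obey the same bounds.

Step 4. Identification of the limit. We have $q_k\ge0$, $q_k(1-\chi_{G_k})=0$ and $J^\tau(1-\mu_k)_+=0$. Each product has one weakly and one strongly convergent factor in $L^2_{loc}$. Thus $q_\sigma(t)\in H_{\rho_\sigma(t)}$ for a.e.\ $t$, and $J(1-\rho_\sigma)=0$. We can therefore write $J=\rho_\sigma(u_\sigma-b)$, and $(\Omega_\sigma,u_\sigma)$ is a flat flow.

Let $\zeta\in C_c^\infty(X)$. By Taylor's formula and \eqref{eq:mutest},
\[
\int\zeta\,(\chi_{E_{k+1}}-\chi_{E_k})=\tau\int J^\tau(k\tau)\cdot\nabla\zeta+\tau\int_{E_k}(b\cdot\nabla\zeta+f\zeta)+O\big(\tau^2+\|z_k\|_{L^2(\mu_k)}^2\big).
\]
By \eqref{eq:bounds} the errors add up to $O(\tau)$. We obtain the equation in \eqref{eq:continuity}.

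Finally let $\xi\in C_c^\infty(X;\R^d)$. By Lemma~\ref{lem:proj}(i) and the change of variables $x=y+\bar z_k(y)$,
\[
\int(J^\tau-R^\tau)\cdot\xi=\frac1\tau\int\bar z_k\cdot\xi\,\mu_k=-\int\nabla q_k(x)\cdot\xi\big(x+\tau\nabla q_k(x)\big)\,dx=-\int\nabla q_k\cdot\xi+O(\tau).
\]
Hence $J=-\nabla q_\sigma+R_\sigma$, which is \eqref{eq:defect}. Steps 3 and 4 apply to a subsequence of any sequence that defines a flat flow, so the conclusions hold for all flat flows.

Step 5. Let $\sigma=0$. If $E_k\subset K_L$, then $\mu_k\le(1+C\tau)\chi_{K_{L+C\tau}}$. By Lemma~\ref{lem:proj}(iv), $E_{k+1}\subset K_{(1+C\tau)(L+C\tau)}$. By iteration all the sets lie in $K_C$.
\end{proof}

\subsection{Classical solutions}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
For flat flows this is part of Theorem~\ref{thm:scheme}. Let $(\Omega_\sigma,u_\sigma)$ be a classical solution, and write $E=\Omega_\sigma(t)$. The equation in \eqref{eq:continuity} is the transport theorem, and it gives $|E|\le C$. We split the pressure as $q+\sigma\psi$, where
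\[
-\Delta q=F,\quad \Delta\psi=0\quad\text{in }E,\qquad q=0,\quad\psi=\kappa\quad\text{on }\partial E .
\]
By \eqref{eq:stable}, $q\ge0$. Let $q_\sigma(t)$ be the extension of $q$ by zero, and let $R_\sigma(t):=-\sigma\chi_E\nabla\psi$. Then $q_\sigma(t)\in H_{\rho_\sigma(t)}$, and the identity in \eqref{eq:defect} holds.

Step 1. We claim that
\begin{equation}\label{eq:kato}
\int_{\partial E}\kappa|\nabla q|\le\int_{\partial E}F+\int_E|\nabla F| .
\end{equation}
On $\partial E$ we have $\nabla q=-|\nabla q|\nu$ and $\Delta q=q_{\nu\nu}+\kappa\,\partial_\nu q$, where $q_{\nu\nu}:=\nu\cdot D^2q\,\nu$. Thus $\kappa|\nabla q|=F+q_{\nu\nu}$. The function $g:=(\epsilon^2+|\nabla q|^2)^{1/2}$ satisfies
\[
\Delta g\ge\frac{\nabla q\cdot\nabla\Delta q}{g}\ge-|\nabla F|\quad\text{in }E,\qquad \partial_\nu g=-\frac{|\nabla q|}{g}\,q_{\nu\nu}\quad\text{on }\partial E .
\]
Therefore
\[
\int_{\partial E}\kappa\frac{|\nabla q|^2}{g}=\int_{\partial E}F\frac{|\nabla q|}{g}-\int_E\Delta g\le\int_{\partial E}F+\int_E|\nabla F| ,
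\]
and \eqref{eq:kato} follows as $\epsilon\to0$.

Step 2. The normal velocity is $V=b\cdot\nu+|\nabla q|-\sigma\partial_\nu\psi$. We have
\[
\int_{\partial E}\kappa\,b\cdot\nu=\int_{\partial E}(\dv b-\nu\cdot Db\,\nu)\le CP(E),\qquad \int_{\partial E}\kappa\,\partial_\nu\psi=\int_E|\nabla\psi|^2 .
\]
Since $\frac{d}{dt}P(E)=\int_{\partial E}\kappa V$, Step 1 yields
\[
\frac{d}{dt}P(E)+\sigma\int_E|\nabla\psi|^2\le C\big(P(E)+1\big).
\]
By Gronwall's inequality, $P(E)\le C$ and $\sigma\int_0^T\!\int_E|\nabla\psi|^2\le C$. The second bound gives $\|R_\sigma\|_{L^2(Q_T)}^2\le C\sigma$.
\end{proof}

\subsection{Convergence of the patches: proof of Theorem~\ref{thm:patches}}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $w:=\tilde\rho-\rho$. For $\epsilon\in(0,1]$ to be chosen, let $c:=\epsilon\chi_{X\setminus K_L}$. By Poincar\'e's inequality on $K_{L+1}$, the form $\int(|\nabla\varphi|^2+c\varphi^2)$ is equivalent to $\|\varphi\|_{H^1}^2$. Thus $c-\Delta$ is a symmetric isomorphism from $H^1$ to $H^{-1}$. We define
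\[
\varphi(t):=(c-\Delta)^{-1}w(t),\qquad \mathcal E(t):=\int_Xw\varphi\,dx=\int_X(|\nabla\varphi|^2+c\varphi^2)\,dx .
\]
Then $\mathcal E$ is comparable to $\|w\|_{H^{-1}}^2$ and to $\|\varphi\|_{H^1}^2$, with constants that depend on $X,L,\epsilon$. Since $w\in L^2\cap L^\infty$, elliptic regularity gives $\varphi(t)\in H^2\cap L^\infty$.

Step 1. We claim that $\epsilon\|\varphi\|_{L^\infty}\le1$ if $\epsilon$ is small, depending only on $X,L,M$. Since $n\ge1$, the heat semigroup of $X$ satisfies $\|e^{s\Delta}g\|_{L^\infty}\le Cs^{-1/2}(\|g\|_{L^1}+\|g\|_{L^\infty})$ for all $s>0$. Integrating against $e^{-\epsilon s}$, we get
\[
\|(\epsilon-\Delta)^{-1}g\|_{L^\infty}\le C\epsilon^{-1/2}(\|g\|_{L^1}+\|g\|_{L^\infty}),
\]
with $C=C(X)$. As $(\epsilon-\Delta)\varphi=w+\epsilon\chi_{K_L}\varphi$,
\[
\|\varphi\|_{L^\infty}\le C\epsilon^{-1/2}(2M+1)+C\epsilon^{1/2}(|K_L|+1)\|\varphi\|_{L^\infty}.
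\]
For small $\epsilon$ this gives $\|\varphi\|_{L^\infty}\le2C\epsilon^{-1/2}(2M+1)\le\epsilon^{-1}$. We fix such an $\epsilon$.

Step 2. Since $w\in H^1(0,T;H^{-1})$, the function $\mathcal E$ is absolutely continuous, and
\[
\frac12\mathcal E'=-\int\nabla(q-p)\cdot\nabla\varphi+\int w\,b\cdot\nabla\varphi+\int fw\varphi+\int R\cdot\nabla\varphi .
\]
We have $(q-p)w=q(1-\rho)+p(1-\tilde\rho)$ and $cp=0$. The first term therefore equals
\[
-\int\big(q(1-\rho)+p(1-\tilde\rho)\big)+\int c\varphi q .
\]
By Step 1, $c\varphi\le\chi_{X\setminus K_L}\le1-\rho$. Hence the first term is nonpositive. For the second we insert $w=c\varphi-\Delta\varphi$ and integrate by parts:
\[
\int w\,b\cdot\nabla\varphi=\int\Big(c\varphi\,b\cdot\nabla\varphi+\nabla\varphi\cdot Db\,\nabla\varphi-\frac12(\dv b)|\nabla\varphi|^2\Big)\le C\mathcal E .
\]
The third term is at most $\|w\|_{H^{-1}}\|f\varphi\|_{H^1}\le C\mathcal E$. The fourth is at most $\mathcal E+\|R(t)\|_{L^2}^2$. Since $\mathcal E(0)=0$, Gronwall's inequality concludes the proof.
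\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patches}]
By Proposition~\ref{prop:defect} and Remark~\ref{rem:limit}, we may apply Proposition~\ref{prop:stability} to $(\rho,p)$ and $(\rho_\sigma,q_\sigma,R_\sigma)$, with $L,M\le C$. This gives the $H^{-1}$ estimate. The function $g=\rho_\sigma(t)-\rho(t)$ takes values in $\{-1,0,1\}$ and satisfies $\TV(g)\le C$. By \eqref{eq:interp2} with $\ell=\sigma^{1/3}$,
\[
\|g\|_{L^1}\le C\ell+C\ell^{-2}\sigma\le C\sigma^{1/3}.\qedhere
\]
\end{proof}

\subsection{Strong convergence of the velocity: proof of Theorem~\ref{thm:velocity}}

\begin{proof}[Proof of Lemma~\ref{lem:variational}]
For a.e.\ $t\in(0,T)$ the curve $s\mapsto\rho(s)\in H^{-1}$ is differentiable at $t$, with the derivative given by Definition~\ref{def:weak}(ii). Fix such a time and $\xi\in H_{\rho(t)}$. The set $\{\xi>0\}$ has finite measure, so $\xi\in W^{1,1}$. For every $s$,
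\[
\int\rho(s)\xi\le\int\xi=\int\rho(t)\xi .
\]
The left-hand side is thus maximal at $s=t$, and its derivative vanishes there:
\[
0=\int\big(\rho b-\nabla q+R\big)\cdot\nabla\xi+\int f\rho\,\xi .
\]
Since $\rho\xi=\xi$ and $\rho\nabla\xi=\nabla\xi$ a.e., we have $\int(\rho b\cdot\nabla\xi+f\rho\xi)=\int F\xi$. This is \eqref{eq:variational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:velocity}]
Step 1. We claim that $q_\sigma\to p$ strongly in $L^2(0,T;H^1)$. Taking $\xi=q_\sigma(t)$ and $\xi=p(t)$ in Lemma~\ref{lem:variational} for the respective solutions, we get
\begin{equation}\label{eq:norms}
\int_{Q_T}|\nabla q_\sigma|^2=\int_{Q_T}F\rho_\sigma q_\sigma+\int_{Q_T}R_\sigma\cdot\nabla q_\sigma,\qquad \int_{Q_T}|\nabla p|^2=\int_{Q_T}F\rho\,p .
\end{equation}
By \eqref{eq:poincare}, $q_\sigma$ is bounded in $L^2(0,T;H^1)$. By Theorem~\ref{thm:patches}, $\rho_\sigma\to\rho$ in $L^2(Q_T)$, and by \eqref{eq:defect}, $R_\sigma\to0$ in $L^2(Q_T)$. Passing to the limit in the equation, any weak limit $q_*$ of $q_\sigma$ satisfies $\Delta q_*=\Delta p$, and hence $q_*=p$. So $q_\sigma\rightharpoonup p$.

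Now \eqref{eq:norms} shows that $\|\nabla q_\sigma\|_{L^2(Q_T)}\to\|\nabla p\|_{L^2(Q_T)}$. Thus $\nabla q_\sigma\to\nabla p$ strongly. The claim follows from \eqref{eq:poincare}, since $q_\sigma(t)-p(t)$ vanishes outside a set of measure at most $C$.

Step 2. By \eqref{eq:defect} and Step 1,
\[
\rho_\sigma u_\sigma=\rho_\sigma b-\nabla q_\sigma+R_\sigma\to\rho b-\nabla p=\rho(b-\nabla p)\qquad\text{in }L^2(Q_T).
\]

Step 3. Let $e_\sigma(t):=\|q_\sigma(t)-p(t)\|_{H^1}^2$. By Step 1, $e_\sigma\to0$ in $L^1(0,T)$. At a Lebesgue point of $q_\sigma(t)$ with positive value, the set $\{q_\sigma(t)>0\}$ has density one, and hence so does $\Omega_\sigma(t)$. Therefore, up to a set of zero capacity,
\[
\{p(t)\ge\lambda\}\setminus\Omega_\sigma(t)^{(1)}\subset\{p(t)-q_\sigma(t)\ge\lambda\},
\]
and \eqref{eq:cap} follows from \eqref{eq:capineq}.
\end{proof}

\subsection{Sharpness of the rates}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
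For $f=0$ and $b=0$ the weak solution of \eqref{eq:limit} is stationary, so $\Omega(t)=\Omega_0$. We use the local existence theorem for \eqref{eq:HS} with $f=0$, $b=0$ and $\sigma=1$: every bounded smooth domain is the initial value of a classical solution on some interval $[0,T]$, see \cite{ES,Pro}. Let $D(t)$ be such a solution, starting from an ellipsoid that is not a ball, and choose $r$ with $\overline{D(t)}\subset B_r$ for all $t\le T$. The perimeter of $D(t)$ does not increase. It decreases strictly at $t=0$, because the curvature is not constant. Hence $\beta:=|D(T)\triangle D(0)|>0$.

Let $\ell:=\sigma^{1/3}$. By scaling, $\ell D(t)$ solves \eqref{eq:HS} with surface tension $\sigma$. Let $N:=\lfloor\ell^{1-d}\rfloor$. Since $N\le\ell^{-d}$, we can place $N$ disjoint balls $B_{r\ell}(x_i)$ in a ball $K_{L_0}$ that does not depend on $\sigma$. Different components of the fluid do not interact in \eqref{eq:HS}, so
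\[
\Omega_\sigma(t):=\bigcup_{i=1}^N\big(x_i+\ell D(t)\big)
\]
is a classical solution. Its perimeter is at most $N\ell^{d-1}P(D(0))\le P(D(0))=:P_0$, and
\[
|\Omega_\sigma(T)\triangle\Omega_0|=N\ell^d\beta\ge\frac\beta2\,\sigma^{1/3}.
\]
Finally we apply \eqref{eq:interp2} to $g=\rho_\sigma(T)-\rho(T)$ at the scale $\theta\ell$, with $\theta:=\min\{1,\beta/(32P_0)\}$. Since $\TV(g)\le2P_0$, we obtain $\beta\ell/4\le C(\theta\ell)^{-2}\|g\|_{H^{-1}}^2$. That is, $\|g\|_{H^{-1}}^2\ge c\,\ell^3=c\,\sigma$.
\end{proof}

\end{document}
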